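# Short proofs of exactness and local linear independence for THB-splines on box meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dijkstra, Giannelli and Toshniwal proved that refining truncated hierarchical B-splines (THB-splines) of degree $\mathbf p$ by $(\mathbf p+\mathbf 1)$-boxes gives an exact de Rham complex. They also proved that refining by $\mathbf p$-boxes gives linear independence on certain macro-elements. We derive both theorems from one observation: every B-spline has a point in its support that belongs to all the boxes it meets. The proofs use only textbook properties of B-splines. They also show that $\mathbf p$-boxes already suffice for exactness. For maximally smooth splines this size is sharp.

## 1. Introduction

### Known results

The paper [1] has two main theorems. Both hold in every dimension and without any grading assumption.

*Exactness* [1, Theorem 5.1]. The THB-spline de Rham complex on a cube is exact if the mesh is refined by $(\mathbf p+\mathbf 1)$-boxes.

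The complex was introduced by Evans, Scott, Shepherd, Thomas and Vázquez [2], who gave local sufficient conditions for exactness in two dimensions; see also [4]. Shepherd and Toshniwal [3] proved sufficient conditions in every dimension using Mayer–Vietoris sequences. The proof in [1] verifies those conditions through three combinatorial lemmas and then invokes [3]. The recent extension to BGG complexes by Cabanas and Toshniwal [5] also uses $(\mathbf p+\mathbf 1)$-boxes and also relies on [3]. I know of no earlier proof in general dimension that avoids [3].

*Local linear independence* [1, Theorem 4.1]. If the mesh is refined by $\mathbf p$-boxes, then on each "well-behaved" or "regular" box the nonzero THB-splines are linearly independent.

The proof in [1] builds on Dijkstra and Toshniwal [6]. It first treats meshes of admissibility class 2, by classifying boundary configurations and propagating independence from element to element. It then reduces the general case to that one by induction on levels.

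### What is new

1. **A direct proof of exactness** (Section 4). One explicit formula moves a closed form down one level. It replaces both the combinatorial lemmas of [1] and the theorem of [3], and it uses no algebraic topology.
2. **A stronger theorem.** Exactness holds for all box sizes $\mathbf q\ge\mathbf p$, with or without boundary conditions. For maximal smoothness, no other box size guarantees it (Section 6).
3. **A direct proof of local linear independence** (Section 5). It needs no admissibility classes, no classification of boundaries and no ordering of elements.

No result of [1]–[6] is used.

Several ingredients are classical. The level-by-level viewpoint is that of [2]. Lemma 2 is the usual proof of the Poincaré lemma, one variable at a time [9, §4]; Hu and Li [10] use such a tensor-product homotopy on sparse grids. The operator (4) is Schoenberg's spline operator [8] with its sample points moved to box interfaces, in the spirit of Scott and Zhang [11]. Looking at the lowest level in a linear relation is the standard way to prove global independence of hierarchical B-splines [12].

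## 2. Setting and statements

### Splines and boxes

Let $\Omega=(0,1)^n$. For $i=1,\dots,n$ fix a degree $p_i\ge1$, a knot multiplicity $1\le m_i\le p_i+1$ and a box size $q_i\ge1$. The level-1 mesh is a tensor-product mesh whose number of elements in direction $i$ is a multiple of $q_i$. The meshes of levels $2,\dots,L$ arise by successive bisection.

Let $S_{\ell,i}$ be the space of splines of degree $p_i$ and smoothness $C^{p_i-m_i}$ on the level-$\ell$ mesh in direction $i$. Put $S_\ell=\bigotimes_i S_{\ell,i}$, and use the B-spline bases with open knot vectors. Supports are open sets, and values at jumps are ignored. We need three standard facts [8].

* **(B1)** B-splines are positive on their supports and sum to 1. The support of a univariate B-spline of degree $p$ is an interval of at most $p+1$ elements. At each end of $[0,1]$ exactly one B-spline is nonzero, and its support is one element.
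* **(B2)** If $s\in S_\ell$ vanishes on an open set that meets the support of a level-$\ell$ B-spline $B$, then $B$ has coefficient zero in $s$.
* **(B3)** A level-$\ell$ B-spline is a nonnegative combination of level-$(\ell+1)$ B-splines.

In direction $i$, partition $[0,1]$ into closed *blocks* of $q_i$ consecutive level-$\ell$ elements. A *level-$\ell$ box* is a product of such blocks. If two boxes of any levels have a common interior point, one contains the other. A *$\mathbf q$-box hierarchy* is a sequence
$$\overline\Omega=\Omega_1\supseteq\Omega_2\supseteq\dots\supseteq\Omega_L\supseteq\Omega_{L+1}=\emptyset$$
in which each $\Omega_{\ell+1}$ is a union of level-$\ell$ boxes.

For a union $D$ of level-$\ell$ boxes, let $S_\ell(D)$ consist of the splines in $S_\ell$ that vanish outside $D$. By (B2), it is spanned by the B-splines supported in $D$.

### THB-splines

The operator $\operatorname{trunc}_\ell$ expands a spline in level-$\ell$ B-splines and deletes the terms supported in $\Omega_\ell$. Let $\mathcal T_1$ be the B-spline basis of $S_1$. For $\ell\geq2$, let $\mathcal T_\ell$ consist of

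* the functions $\operatorname{trunc}_\ell T$ with $T\in\mathcal T_{\ell-1}$ and $\operatorname{supp}T\not\subseteq\Omega_\ell$, and
* the level-$\ell$ B-splines supported in $\Omega_\ell$.

The *THB-splines* [7] are the members of $\mathcal T_L$. Everything discarded or deleted at step $\ell$ lies in $S_\ell(\Omega_\ell)$, and a basis of that space is added. Hence
$$\operatorname{span}\mathcal T_L=S_1(\Omega_1)+\dots+S_L(\Omega_L).\tag{1}$$

### The de Rham complex

The complex is defined when $m_i\le p_i$, so that $S_{\ell,i}$ consists of continuous functions. The derivatives of these functions form the space $S'_{\ell,i}$ of splines of degree $p_i-1$ with the same interior knots.

Let $X_\ell$ be the space of differential forms $\sum_I\omega_I\,dx_I$ in which $\omega_I$ belongs to the tensor product of the $S'_{\ell,i}$ for $i\in I$ and the $S_{\ell,i}$ for $i\notin I$. Let $X_\ell(D)$ be the subspace of forms vanishing outside $D$. It is mapped into itself by the exterior derivative $d$. Put
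$$W_\ell=X_1(\Omega_1)+\dots+X_\ell(\Omega_\ell)\subseteq X_\ell .$$
By (1), applied to each component, $W=W_L$ is the THB-spline de Rham complex.

Write $W^j$ for its $j$-forms. Write $\mathring W$ for the subcomplex of forms with *zero trace*, meaning that $\omega_I=0$ on the faces $x_i=0$ and $x_i=1$ whenever $i\notin I$.

> **Theorem A.** Suppose $q_i\ge p_i$ for all $i$. For every $\mathbf q$-box hierarchy, the sequences
> $$0\to\mathbb R\to W^0\xrightarrow{d}\cdots\xrightarrow{d}W^n\to0,$$
> $$0\to\mathring W^0\xrightarrow{d}\cdots\xrightarrow{d}\mathring W^n\xrightarrow{\int}\mathbb R\to0$$
> are exact.

The case $\mathbf q=\mathbf p+\mathbf 1$ is [1, Theorem 5.1]. The two-dimensional rot–div complex in [1] is this complex with its vector fields rotated by a right angle.

### Border boxes

A level-$\ell$ box $Q\subseteq\Omega_\ell$ is a *border box* if it meets $\partial\Omega_\ell\setminus\partial\Omega$.

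> **Theorem B.** Suppose $q_i\ge p_i$ for all $i$. In a $\mathbf q$-box hierarchy, let $E$ be a box of any level that is not strictly contained in a border box. Then the THB-splines that do not vanish identically on $E$ are linearly independent on $E$.

In [1], a border box is *well-behaved* if it lies in no well-behaved box of lower level. A level-$\ell$ box contained in $\Omega_\ell$ but not in $\Omega_{\ell+1}$ is *regular* if it lies in no well-behaved box. Every border box lies in a well-behaved one, so neither kind of box is strictly contained in a border box. Thus the case $\mathbf q=\mathbf p$ contains [1, Theorem 4.1].

## 3. Anchors

The assumption $\mathbf q\ge\mathbf p$ is used only in the following lemma.

**Lemma 1.** *Every level-$\ell$ B-spline $B$ has an **anchor**: a point $\tau_B\in\operatorname{supp}B$ that belongs to every level-$\ell$ box meeting $\operatorname{supp}B$.*

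*Proof.* In one variable, the support is an open interval of at most $q+1$ elements. To contain two block endpoints it would need $q+2$ elements. If it contains one block endpoint, take that point. Otherwise it lies in the interior of one block, and any of its points will do. In several variables, choose each coordinate in this way. ∎

## 4. Proof of Theorem A

### The homotopy formula

Fix a level $r$ and linear maps $P_i:S_{r,i}\to S_{r,i}$ with $P_i1=1$. Let $J_i$ denote integration from $0$ to $x_i$. Both operators act on the coefficients of a form, in the variable $x_i$ only.

Write $\omega\in X_r$ as $\omega=\alpha+dx_i\wedge\beta$, where $\alpha$ and $\beta$ do not contain $dx_i$. Define operators on $X_r$ by
$$h_i\omega=(1-P_i)J_i\beta,\qquad \pi_i\omega=P_i\alpha+dx_i\wedge\partial_iP_iJ_i\beta,\tag{2}$$
and put
$$\Pi=\pi_1\cdots\pi_n,\qquad H=\sum_{i=1}^n\pi_1\cdots\pi_{i-1}h_i .$$

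**Lemma 2.** *For every $\omega\in X_r$,*
$$\omega=\Pi\omega+dH\omega+Hd\omega .\tag{3}$$

*Proof.* Let $d'$ be the exterior derivative in the variables other than $x_i$. It commutes with $P_i$ and $J_i$, and
$$d\omega=d'\alpha+dx_i\wedge(\partial_i\alpha-d'\beta).$$
The form $J_i\partial_i\alpha-\alpha$ is constant in $x_i$, so $1-P_i$ annihilates it. Therefore
$$h_id\omega=(1-P_i)\alpha-d'h_i\omega,\qquad dh_i\omega=d'h_i\omega+dx_i\wedge(\beta-\partial_iP_iJ_i\beta).$$
Adding gives $dh_i+h_id=1-\pi_i$. In particular $\pi_i$ commutes with $d$. Hence
$$dH+Hd=\sum_i\pi_1\cdots\pi_{i-1}(1-\pi_i)=1-\Pi.\qquad∎$$

### Removing one level

Let $\ell<L$ and $D=\Omega_{\ell+1}$. Apply Lemma 2 with $r=\ell+1$ and
$$P_if=\sum_B f(\tau_B)\,B,\tag{4}$$
where $B$ runs over the B-splines of the *coarse* space $S_{\ell,i}$.

If $f$ equals a constant $c$ on a level-$\ell$ block, then $P_if=c$ on that block. Indeed, the B-splines that are nonzero there have their anchors there, and they sum to 1. In particular $P_i1=1$. The resulting operators have two properties.

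**(a)** *$\Pi X_{\ell+1}\subseteq X_\ell$ and $HX_\ell\subseteq X_\ell$.* This follows from (2), because each $P_i$ takes values in $S_{\ell,i}$.

**(b)** *If $\omega$ vanishes outside $D$, so do $\Pi\omega$ and $H\omega$.* Suppose $\omega$ vanishes on a level-$\ell$ box. Along each segment crossing this box in direction $i$, the form $\alpha$ is zero and $J_i\beta$ is constant. So $P_i$ leaves both unchanged on the box, and (2) shows that $h_i\omega$ and $\pi_i\omega$ vanish there. Apply this to each level-$\ell$ box not contained in $D$.

Now let $w\in W_{\ell+1}$ be closed. Write $w=u+v$ with $u\in W_\ell$ and $v\in X_{\ell+1}(D)$. Then $dv=-du$ belongs to $X_\ell$ and vanishes outside $D$. By (a) and (b), both $\Pi v$ and $H\,dv$ lie in $X_\ell(D)\subseteq W_\ell$, and $Hv$ lies in $X_{\ell+1}(D)\subseteq W_{\ell+1}$. Formula (3), applied to $v$, gives
$$\boxed{\,w-d(Hv)=u+\Pi v+H\,dv\ \in\ W_\ell\,.}\tag{5}$$

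Repeating this step, we write any closed $w\in W$ as $w=w_1+d\eta$, with $\eta\in W$ and $w_1\in W_1=X_1$ closed.

Finally, apply Lemma 2 with $r=1$ and $P_if=f(0)$. Then $\pi_i\omega=\alpha|_{x_i=0}$, so $\Pi$ annihilates forms of positive degree. In positive degree we therefore have $w_1=dHw_1$. Closed 0-forms are constant. This proves that the first sequence is exact. ∎

### Boundary conditions

The same proof applies to the second sequence once we check that it respects zero traces.

*The operators.* Suppose each $P_i$ preserves the values at $0$ and $1$. On the faces $x_i=0,1$ we then have $h_i\omega=0$ and $P_i\alpha=\alpha$. On the other faces, $h_i$ and $\pi_i$ commute with taking the trace. So $H$ and $\Pi$ preserve zero traces. To make (4) preserve end values, move the sample points of the first and last B-splines to $0$ and $1$. Each stays in the only block that its B-spline meets, so (a) and (b) still hold.

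*The splitting.* Let $w=u+v$ have zero trace. Expand $u$ in the level-$\ell$ basis forms $B\,dx_I$, and move the terms supported in $D$ into $v$. This is allowed because $X_\ell(D)\subseteq W_\ell\cap X_{\ell+1}(D)$.

Suppose a remaining basis form has nonzero trace on a face $F$. By (B1), every element of its support has a facet in $F$. One of these elements is not in $D$, and on its facet $u$ has the same trace as $w$, namely zero. By (B2) on $F$, this basis form has coefficient zero. Hence $u$ has zero trace, and so does $v$.

Thus (5) gives $w=w_1+d\eta$ with $w_1$ and $\eta$ of zero trace. In degree $n$, Stokes' theorem gives $\int w_1=\int w$.

*Level 1.* Take $P_if=(1-x_i)f(0)+x_if(1)$. For $\omega$ of zero trace, (2) gives $\pi_i\omega=dx_i\wedge(J_i\beta)|_{x_i=1}$. So $\Pi w_1=0$ in degrees below $n$, and $\Pi w_1=(\int w)\,dx_1\wedge\dots\wedge dx_n$ in degree $n$. By (3), $w\in d\mathring W$ whenever its degree is below $n$ or its integral is zero. The integral is onto because $\mathring W^n$ contains the constant $n$-forms. ∎

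## 5. Proof of Theorem B

Each THB-spline has the form $T=\operatorname{trunc}_L\cdots\operatorname{trunc}_{k+1}B_T$, where $B_T$ is a level-$k$ B-spline supported in $\Omega_k$. Call $k$ the level of $T$. From the definition and (B3),
$$T=B_T\ \text{ outside }\Omega_{k+1},\qquad\quad 0\le T\le\operatorname{trunc}_{k+1}B_T\le B_T\ \text{ if }k<L.\tag{6}$$

We need a version of (B2) for two boxes that touch.

**Lemma 3.** *Let $f\in S_L$ and $s\in S_k$. Suppose $f=0$ on a box $Q$ of any level, and $f=s$ on a level-$k$ box $Q'$. If the support of a level-$k$ B-spline $B$ contains a point $x\in Q\cap Q'$, then $B$ has coefficient zero in $s$.*

*Proof.* Choose a small open rectangle $R=\prod_iR_i\subseteq\operatorname{supp}B$ as follows.

* If $x_i$ is a level-$k$ breakpoint, let $R_i=(x_i-\varepsilon,x_i+\varepsilon)$.
* Otherwise $x_i$ is interior to the $i$-th side of $Q'$. Let $R_i$ be $(x_i-\varepsilon,x_i)$ or $(x_i,x_i+\varepsilon)$, chosen to lie in the $i$-th side of $Q$.

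For small $\varepsilon$, the rectangle $R$ meets the interiors of both boxes, and levels $k$ and $L$ have the same breakpoints in each $R_i$. These levels also have the same degrees and smoothness, so $f$ agrees on $R$ with some $g\in S_k$.

Now $g=0$ on $R\cap Q$, and $s-g=0$ on $R\cap Q'$. By (B2), $B$ has coefficient zero in both $g$ and $s-g$. ∎

*Proof of Theorem B.* Suppose that $f=\sum c_TT$ vanishes on $E$, where the sum runs over the THB-splines that are nonzero on $E$ and some coefficient is nonzero. Choose $T_0$ with $c_{T_0}\ne0$ and with the lowest possible level $k$. Put
$$B=B_{T_0},\qquad s=\sum_{T\text{ of level }k}c_TB_T\in S_k .$$
Then $B$ has nonzero coefficient in $s$. By (6), $f=s$ outside $\Omega_{k+1}$. So $s$ vanishes on the open set $\operatorname{int}E\setminus\Omega_{k+1}$, and (B2) gives
$$\operatorname{int}E\cap\operatorname{supp}B\subseteq\Omega_{k+1}.\tag{7}$$
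The left side is nonempty, so $k<L$.

By (6), some level-$(k+1)$ B-spline $b$ occurring in $\operatorname{trunc}_{k+1}B$ is nonzero on $E$. Its support is contained in $\operatorname{supp}B$ but not in $\Omega_{k+1}$. Choose two level-$(k+1)$ boxes:

* a box $Q$ whose interior meets $\operatorname{int}E\cap\operatorname{supp}b$, so that $Q\subseteq\Omega_{k+1}$ by (7);
* a box $Q''\not\subseteq\Omega_{k+1}$ that meets $\operatorname{supp}b$.

The anchor $\tau_b\in\Omega$ lies in both, so $Q$ is a border box. Since $Q$ and $E$ have a common interior point, the hypothesis on $E$ forces $Q\subseteq E$. Thus $f=0$ on $Q$.

Let $Q'$ be the level-$k$ box containing $Q''$. It is not contained in $\Omega_{k+1}$, so its interior misses $\Omega_{k+1}$. Thus $f=s$ on $Q'$. Lemma 3 with $x=\tau_b$ now says that $B$ has coefficient zero in $s$, a contradiction. ∎

## 6. Sharpness and scope

**Proposition C.** *Suppose all $m_i=1$, and $q_j<p_j$ for some $j$. Then there is a two-level $\mathbf q$-box hierarchy for which neither sequence in Theorem A is exact.*

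*Proof.* Let $r_j$ be the largest multiple of $q_j$ below $p_j$. Then $2r_j\ge r_j+q_j\ge p_j$. For $i\ne j$, let $r_i$ be any multiple of $q_i$ with $2r_i\ge p_i$. On a large enough level-1 mesh, let $D=\Omega_2$ be a rectangle of $r_1\times\dots\times r_n$ elements that is a union of boxes and does not touch $\partial\Omega$.

Away from the boundary, a univariate B-spline of degree $p$ covers exactly $p+1$ elements. Since $r_j<p_j$, we get $X_1(D)=0$. Hence, as complexes,
$$W=X_1\oplus X_2(D),\qquad \mathring W=\mathring X_1\oplus X_2(D),$$
where $\mathring X_1$ is the zero-trace subcomplex of $X_1$.

The $i$-th side of $D$ contains the supports of $2r_i-p_i$ fine B-splines of degree $p_i$, and of $2r_i-p_i+1$ fine B-splines of degree $p_i-1$. So the Euler characteristic of $X_2(D)$ is
$$\prod_{i=1}^n\big((2r_i-p_i)-(2r_i-p_i+1)\big)=(-1)^n\ne0 .$$
Thus $X_2(D)$ adds nonzero cohomology to the one-dimensional cohomology of $X_1$ or $\mathring X_1$, and exactness fails. ∎

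**Scope.** The proof of Theorem A never uses bisection, or that degrees and multiplicities are the same on all levels. It applies unchanged to any nested spaces $S_{\ell,i}$ of continuous splines, of degrees $p_{\ell,i}$. One needs only that each $\Omega_{\ell+1}\subseteq\Omega_\ell$ is a union of boxes from a tensor-product grid whose blocks in direction $i$ consist of at least $p_{\ell,i}$ level-$\ell$ elements. The proof of Theorem B does use equal degrees and multiplicities, in Lemma 3, as assumed in [1].

The criterion of [3] also covers hierarchies that are not made of boxes, and Theorem A does not replace it there. No claim is made here about mesh-independent stability of the complex.
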